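\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf A SHORT SOLUTION OF THE DIOPHANTINE EQUATION} $X^{2}+1=dY^{4}$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{quote}
{\footnotesize Chen and Voutier showed that for $d\geq 3$ the equation of the
title has at most one solution in positive integers, and that a solution can
only come from the fundamental solution of $X^{2}+1=dY^{2}$. We give a short,
self-contained proof. One Pad\'e approximant and a parity argument settle all
but $31$ values of a parameter. For these, one determinant leaves a single
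numerical inequality to be checked in each case. No Thue equation is solved,
and no irrationality measure or bound for linear forms in logarithms is quoted.}
\end{quote}

\section{Introduction}

Let $d$ be a positive integer. We are concerned with the solutions in positive
integers of
\begin{equation}\label{eq:main}
X^{2}+1=dY^{4}.
\end{equation}
Ljunggren \cite{Lj} found that for $d=2$ they are $(1,1)$ and $(239,13)$. Two
partial results for general $d$ preceded the complete answer.

\begin{theorem}[Ljunggren \cite{Lj}]
Equation $(\ref{eq:main})$ has no more than two positive solutions if
$\bbQ(\sqrt d)$ and $\bbZ[\sqrt d]$ have different fundamental units.
\end{theorem}

\begin{theorem}[Chen \cite{Chen}]
Equation $(\ref{eq:main})$ has no more than one positive solution if the least
positive solution $(a,b)$ of $X^{2}+1=dY^{2}$ satisfies
$a+b\sqrt d>5\cdot 10^{7}$.
\end{theorem}

The complete answer is due to Chen and Voutier \cite{CV}. They pass to the Thue
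equations
\[
X^{4}-tX^{3}Y-6X^{2}Y^{2}+tXY^{3}+Y^{4}=\pm1
\]
with $t=4a$. For $t\geq128$ they prove irrationality measures for the four
roots of this form, and they exclude small solutions by continued fractions.
For $t\leq127$ they appeal to Lettl and Peth\H{o} \cite{LP}, whose solution of
the whole family rests in turn on a general lower bound for linear forms in two
logarithms. The hypergeometric method was later extended to $t\geq58$
\cite{LPV}. Recently Lin and Luo treated $d=2$ with Jacobi symbols alone. Their
method is described by Walsh \cite{Wa}, whose experiments on a related family
suggest that it applies only to special equations.

We shall reprove the theorem of Chen and Voutier on (\ref{eq:main}) without
using any of these results. The main step concerns a Lucas sequence.

\begin{theorem}\label{thm:lucas}
Let $a\geq2$ be an integer, and let $V_{0}=0$, $V_{1}=1$ and
$V_{n+1}=2aV_{n}+V_{n-1}$. If $n\geq3$ is odd, then $V_{n}$ is not a square.
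\end{theorem}

This is proved in Section~3. In Section~4 we deduce the full statement.

\begin{theorem}[Chen and Voutier \cite{CV}]\label{thm:main}
Let $d\geq3$, and suppose that the positive integers $x,y$ satisfy
$x^{2}+1=dy^{4}$. Then $(x,y^{2})$ is the fundamental solution of
$X^{2}+1=dY^{2}$. In particular, $(\ref{eq:main})$ has at most one solution in
positive integers.
\end{theorem}

The proof is simpler than the earlier ones at three points. First, for
$a\geq33$ the index $n$ tells us which Pad\'e approximant to use. That one
approximant produces an odd integer of absolute value less than $1$. This
replaces the irrationality measures, the non-vanishing lemma and the separate
treatment of small solutions. Second, for $2\leq a\leq32$ a Pell equation over
$\bbZ[\sqrt{a^{2}+1}]$ leads directly to a linear form in two logarithms. A
very crude estimate for this form is enough, and we prove it in about a page.
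The only computation left is the evaluation of the $31$ numbers in
Table~\ref{tab}. Third, the passage from Theorem~\ref{thm:lucas} to
Theorem~\ref{thm:main} is one chain of Jacobi symbols, with no descent on the
index. The Thue equations play no part, and we do not reprove the theorem of
\cite{CV,LP} about them.

The tools themselves are not new. The approximants in Lemma~\ref{lem:pade} are
those of Thue and Siegel, which are also used in \cite{CV}. The units in
Lemma~\ref{lem:units} are roots of the quartic above or their reciprocals, and
reducing the problem to two logarithms of such units is the approach of
\cite{LP}. Lemma~\ref{lem:det} is proved by Laurent's method of interpolation
determinants \cite{La}, with Nesterenko's zero estimate from \cite{LMN}.
Lemma~\ref{lem:jacobi} appears in \cite{CV}, as does the use of
(\ref{eq:squares}). Arguments with such Jacobi symbols go back to Terjanian and
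to Rotkiewicz \cite{Ro}; see also Cohn \cite{Co}.

\section{Preliminaries}

\noindent{\bf Notation.} Throughout, $a\geq2$ is an integer and
\[
\epsilon=a+\sqrt{a^{2}+1},\qquad \overline{\epsilon}=-1/\epsilon,\qquad
V_{n}=\frac{\epsilon^{n}-\overline{\epsilon}^{\,n}}{\epsilon-\overline{\epsilon}}
\quad(n\in\bbZ).
\]
This is the sequence of Theorem~\ref{thm:lucas}. By the recurrence, consecutive
terms are coprime and $V_{n}\equiv n \bmod 2$. We have
\begin{equation}\label{eq:squares}
V_{2m+1}=V_{m}^{2}+V_{m+1}^{2},
\end{equation}
so $V_{-n}=V_{n}\equiv1\bmod4$ for odd $n$. We also put
$\theta=\arg(a+i)\in(0,\pi/2)$.

\medskip

The first lemma provides a Gaussian integer whose argument is close to
$\theta/4$ modulo $\pi$.

\begin{lemma}\label{lem:pade}
For each odd $r\geq1$ there is an $A\in\bbZ[i]$ with $A\equiv i\bmod 2$,
\[
|A|\leq\bigl(16\sqrt{a^{2}+1}\,\bigr)^{r}
\qquad\mbox{and}\qquad
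\bigl|\im(Ae^{-i\theta/4})\bigr|\leq\frac1{16}\Bigl(\frac4a\Bigr)^{r+1}.
\]
\end{lemma}

\begin{proof}
Put $\omega=a+i$, and let $P$ be the coefficient of $T^{r}$ in the power series
$(1+\omega T)^{r+1/4}(1+\overline\omega T)^{r-1/4}$. We expand it first
directly, and then after writing $1+\omega T=(1+\overline\omega T)+2iT$. This
gives
\begin{align*}
P&=\sum_{k=0}^{r}\binom{r+1/4}{k}\binom{r-1/4}{r-k}
   \omega^{k}\,\overline\omega^{\,r-k}\\
 &=\sum_{k=0}^{r}\binom{r+1/4}{k}\binom{2r-k}{r}
   (2i)^{k}\,\overline\omega^{\,r-k}.
\end{align*}
The coefficients in the first sum are positive and add up to $\binom{2r}{r}$,
so $|P|\leq(4|\omega|)^{r}$.

A product of $k$ consecutive terms of the progression $1,5,9,\ldots$ is odd and
is divisible by the odd part of $k!$. Hence $2^{k}\binom{r+1/4}{k}$ is an odd
integer divided by $2^{c_{k}}$, where $c_{k}=k+\operatorname{ord}_{2}(k!)$. The
$c_{k}$ increase strictly, and $c_{r}\leq2r-1$. By the second sum,
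$A=2^{c_{r}}P$ lies in $\bbZ[i]$ and $A\equiv i^{r}\equiv i\bmod2$. The bound
for $|A|$ follows from that for $|P|$.

With the principal fourth root, the function
\[
\varphi(z)=\Bigl(\frac{z+i}{z-i}\Bigr)^{1/4}\frac{(z^{2}+1)^{r}}{(z-a)^{r+1}}
\]
is holomorphic off the segment $[-i,i]$, except for a pole at $a$. We have
\[
\varphi(a+s)=(\omega+s)^{r+1/4}(\overline\omega+s)^{r-1/4}s^{-r-1}.
\]
The coefficient of $1/s$ is $P$ in the expansion for large $s$, and it is
$e^{i\theta/2}\overline P$ in the expansion for small $s$. So
$2\pi i(P-e^{i\theta/2}\overline P)$ is the integral of $\varphi$ around the
segment. At $z=i\tau$, on either side of the segment,
\[
|\varphi(z)|\leq(1-\tau^{2})^{r-1/4}(1+\tau)^{1/2}a^{-r-1}\leq\sqrt2\,a^{-r-1}.
\]
Therefore
\[
2\bigl|\im(Pe^{-i\theta/4})\bigr|=\bigl|P-e^{i\theta/2}\overline P\bigr|
\leq\frac{4\sqrt2}{2\pi}\,a^{-r-1}<a^{-r-1}.
\]
Multiplying by $2^{c_{r}-1}\leq4^{r-1}$ completes the proof.
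\end{proof}

The next two lemmas are needed only for $a\leq32$. Put
\[
\rho=\sqrt{1+\epsilon^{2}},\qquad
\alpha=\frac{1+\rho}{\epsilon}=e^{u},\qquad \beta=\epsilon+\rho=e^{v}.
\]
Thus $\sinh u=1/\epsilon$ and $\sinh v=\epsilon$. The number $1+\epsilon^{2}$
has norm $4(a^{2}+1)$, so it is not a square in $\bbQ(\epsilon)$, and its
conjugate is $(\rho/\epsilon)^{2}$. Hence the field $\bbQ(\epsilon,\rho)$ has
degree $4$ and has an automorphism $\sigma$ with
\[
\sigma\epsilon=-1/\epsilon,\qquad\sigma\rho=\rho/\epsilon,\qquad
\sigma\alpha=-\beta,\qquad\sigma\beta=1/\alpha.
\]
This automorphism has order $4$. Both $\alpha$ and $\beta$ belong to the group
of units
\[
G=\{X+Y\rho\;:\;X,Y\in\bbZ[\epsilon],\ X^{2}-\rho^{2}Y^{2}=\pm1\}.
\]

\begin{lemma}\label{lem:units}
For $\eta\in G$ put $\lambda(\eta)=\log|\eta|+i\log|\sigma\eta|$. Then
$\lambda(\eta)\in(u+iv)\bbZ[i]$.
\end{lemma}

\begin{proof}
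The map $\lambda$ is a homomorphism, with $\lambda(\alpha)=u+iv$ and
$\lambda(\beta)=-i(u+iv)$. After multiplying $\eta$ by powers of $\alpha$ and
$\beta$, we may suppose that $\lambda(\eta)=\lambda_{1}+i\lambda_{2}$ lies in
the square with vertices $\frac12(\pm1\pm i)(u+iv)$. Then
$|\lambda_{1}|+|\lambda_{2}|\leq v$, because this holds at the vertices.

Write $\eta=X+Y\rho$. Then $2Y\rho=\eta\pm1/\eta$, and so
\[
|Y\,\sigma Y|\,\frac{\rho^{2}}{\epsilon}
\leq\cosh\lambda_{1}\cosh\lambda_{2}\leq\cosh v=\rho.
\]
As $\epsilon<\rho$, the rational integer $Y\,\sigma Y$ is zero. Thus
$\eta=\pm1$ and $\lambda(\eta)=0$.
\end{proof}

Since $u$ decreases and $v$ increases with $a$, their values at $a=2$ and
$a=32$ show that
\begin{equation}\label{eq:uv}
u<0.234\quad\mbox{and}\quad2.15<v<4.86\qquad(2\leq a\leq32).
\end{equation}

\begin{lemma}\label{lem:det}
Let $2\leq a\leq32$, and let $j,k$ be coprime positive integers with $j>9k$. If
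$\Lambda=ju-kv$ satisfies $|\Lambda|<3e^{-jv}$, then $j<2\cdot10^{5}$.
\end{lemma}

\begin{proof}
Suppose that $j\geq2\cdot10^{5}$, and put
\[
w=\bigl\lfloor(j/20)^{1/4}\bigr\rfloor\geq10,\qquad K=9w^{3},\qquad
B=6w^{3},\qquad N=(2w+1)K.
\]
Then $N<19w^{4}$ and $20w^{4}\leq j<30w^{4}$. To each pair of integers $(r,s)$
with $|r|\leq5w^{2}$ and $|s|\leq w^{2}$ we attach
\[
t=kr+js\qquad\mbox{and}\qquad\xi=\alpha^{2r}\beta^{2s}.
\]
The integers $t$ are distinct, since $\gcd(j,k)=1$ and $j>10w^{2}$. They
satisfy $|t|\leq\frac{14}{9}jw^{2}<BK$. Consider the matrix with entries
$\binom th\xi^{l}$. Its rows are indexed by the pairs $(r,s)$, and its $N$
columns by the pairs $(h,l)$ with $0\leq h<K$ and $|l|\leq w$.

\smallskip
{\em The matrix has rank $N$.} Otherwise there are polynomials $P_{l}$ of
degree less than $K$, not all zero, with $\sum_{l}P_{l}(t)\xi^{l}=0$ for every
$(r,s)$. Let $L$ be the set of $l$ with $P_{l}\neq0$, and put
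\[
D(T)=\det\bigl(P_{l}(T+\mu k)\,\alpha^{2\mu l}\bigr)_{0\leq\mu<|L|,\ l\in L}.
\]
The leading coefficient of $D$ is the product of those of the $P_{l}$ and of a
non-zero Vandermonde determinant. So $D\neq0$ and $\deg D<N$. If
$r\leq5w^{2}-2w$, the relations at the pairs $(r+\mu,s)$ show that $D(t)=0$.
This gives $D$ at least $(10w^{2}-2w)\cdot2w^{2}>N$ zeros, which is impossible.

\smallskip
{\em A lower bound.} Let $\Delta$ be a non-zero $N\times N$ minor. It is an
algebraic integer. Since $\sigma^{2}\xi=1/\xi$, the automorphism $\sigma^{2}$
only permutes the columns. The norm of $\Delta$ is therefore
$\pm(\Delta\,\sigma\Delta)^{2}$, and
\begin{equation}\label{eq:lower}
|\Delta|\,|\sigma\Delta|\geq1.
\end{equation}

{\em Upper bounds.} By column operations we may replace $\binom th$ by
$t^{h}/h!$ in $\Delta$ and in $\sigma\Delta$. Note that
$|t|^{h}/h!\leq B^{h}K^{h}/h!\leq B^{h}e^{K}$. Over the columns, the mean of $h$
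is less than $K/2$ and the mean of $|l|$ is less than $0.55w$. By
(\ref{eq:uv}) we have $|\log\sigma\xi|=2|rv-su|<50w^{2}$. Expanding
$\sigma\Delta$ into $N!$ products, we obtain
\begin{equation}\label{eq:upper1}
\frac{\log|\sigma\Delta|}{N}\leq\log N+\frac K2\log B+K+28w^{3}.
\end{equation}

For $\Delta$ itself we use $\log\xi=2vt/j+2r\Lambda/j$. Since
$|2lr\Lambda/j|\leq|\Lambda|/20$, each entry has the form
$(1+\delta)f_{h,l}(t)$, where
\[
f_{h,l}(z)=\frac{z^{h}}{h!}\,e^{2lvz/j}\qquad\mbox{and}\qquad
|\delta|\leq\frac{|\Lambda|}{10}<e^{-2N}.
\]
Here $\delta$ depends on the entry. As $kv/j<0.24$, we have
$|vt/j|<6.06w^{2}$, and so
\begin{equation}\label{eq:f}
|f_{h,l}(zt)|\leq(e^{2}B)^{h}\exp(K+90|l|w^{2})\qquad\mbox{for }|z|\leq e^{2}.
\end{equation}

For a set $I$ of columns, let $\Delta_{I}(z)$ be the determinant with entries
$f_{h,l}(zt)$ in the columns of $I$ and $\delta f_{h,l}(zt)$ in the others.
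Then $\Delta=\sum_{I}\Delta_{I}(1)$. Let $c=|I|$, and expand the columns of $I$
in powers of $z$. A term in which two of these columns contribute the same
power has two proportional columns, so it vanishes. Hence $\Delta_{I}(z)$
vanishes at $0$ to order at least $c(c-1)/2$.

Schwarz's lemma on $|z|\leq e^{2}$ now gains a factor $e^{-c(c-1)}$, and the
other columns contribute a factor $e^{-2N(N-c)}$. Moreover
\[
c(c-1)+2N(N-c)\geq N(N-1).
\]
Using (\ref{eq:f}) and summing over the $2^{N}$ sets $I$, we find that
\begin{equation}\label{eq:upper2}
\frac{\log|\Delta|}{N}\leq-(N-1)+\log(2N)+\frac K2\log B+2K+50w^{3}.
\end{equation}

Together, (\ref{eq:lower}), (\ref{eq:upper1}) and (\ref{eq:upper2}) give
\[
N\leq K(\log B+3)+78w^{3}+1+\log(2N^{2}).
\]
On dividing by $K$ we get $2w+1<3\log w+14$, which is false for $w\geq10$.
\end{proof}

The last lemma will be used in Section~4.

\begin{lemma}\label{lem:jacobi}
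If $m$ and $n$ are coprime odd positive integers, then the Jacobi symbol
$(V_{n}/V_{m})$ equals $1$.
\end{lemma}

\begin{proof}
We use induction on $m+n$, the case $m=n=1$ being clear. As
$V_{m}\equiv V_{n}\equiv1\bmod4$, quadratic reciprocity allows us to assume
that $n>m$. The identity
$V_{n}+V_{n-2m}=(\epsilon^{n-m}+\overline\epsilon^{\,n-m})V_{m}$ gives
\[
\jac{V_{n}}{V_{m}}=\jac{-V_{|n-2m|}}{V_{m}}=\jac{V_{|n-2m|}}{V_{m}}.
\]
The last symbol is $1$, because $|n-2m|$ is odd, prime to $m$ and less than $n$.
\end{proof}

\section{Proof Of Theorem~\ref{thm:lucas}}

Suppose that $V_{n}=y^{2}$, where $y$ is a positive integer and $n=2m+1$ with
$m\geq1$.

\subsection{The Case $a\geq33$}

Put $Z=V_{m+1}+iV_{m}$. Its real and imaginary parts are coprime and of
opposite parity, so $Z$ and $\overline Z$ are coprime in $\bbZ[i]$. By
(\ref{eq:squares}) their product is $y^{2}$. Hence $Z=\gamma^{2}$ or
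$Z=i\gamma^{2}$ for some $\gamma\in\bbZ[i]$ of odd norm.

In the first case put $g=\gamma$. Here
$V_{m+1}=(\re\gamma)^{2}-(\im\gamma)^{2}$ is odd, so it is $1$ modulo $4$, and
$\re\gamma$ is odd. In the second case put $g=(1+i)\gamma$, whose real part
$\re\gamma-\im\gamma$ is odd. In both cases $\re g$ is odd, $g^{2}$ is $Z$ or
$2Z$, and we may take $\re g>0$. Since $V_{n}\leq\epsilon^{2m}$, we have
\[
|g|\leq\sqrt2\,\epsilon^{m/2}.
\]
The identities
\[
(\epsilon+i)^{2}=2\epsilon(a+i)\qquad\mbox{and}\qquad
Z(\epsilon-i)=\epsilon^{m+1}-i\,\overline\epsilon^{\,m}
\]
show that $|\arg Z-\theta/2|\leq\epsilon^{-n}$. Therefore
\[
|\arg g-\theta/4|\leq\tfrac12\epsilon^{-2m-1}.
\]

Let $r$ be whichever of $m-1$ and $m$ is odd, and take $A$ from
Lemma~\ref{lem:pade}. Since $A\equiv i\bmod2$ and $\re g$ is odd,
$\im(A\overline g)$ is an odd integer. On the other hand,
\begin{align*}
|\im(A\overline g)|
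&\leq|g|\Bigl(\bigl|\im(Ae^{-i\theta/4})\bigr|+|A|\,|\arg g-\theta/4|\Bigr)\\
&\leq\frac{\sqrt2}{16}\Bigl(\frac{4\sqrt\epsilon}{a}\Bigr)^{m}
+\frac1{\sqrt2\,\epsilon}\Bigl(\frac{16\sqrt{a^{2}+1}}{\epsilon^{3/2}}\Bigr)^{m}.
\end{align*}
For $a\geq33$ we have $16\epsilon<32a+1<a^{2}$. We also have $\epsilon>66$, so
\[
16\sqrt{a^{2}+1}=8(\epsilon+1/\epsilon)<8.1\epsilon<\epsilon^{3/2}.
\]
Both $m$-th powers are thus less than $1$. Hence $|\im(A\overline g)|<1$, a
contradiction.

\subsection{The Case $2\leq a\leq32$}

The equation $V_{n}=y^{2}$ can be written as
$1+\epsilon^{2n}=\rho^{2}(\epsilon^{m}y)^{2}$. So the positive number
\[
\eta=\frac{1+\epsilon^{m}y\rho}{\epsilon^{n}}
\]
lies in $G$ and satisfies $\eta-1/\eta=2\epsilon^{-n}$. Applying $\sigma$ gives
$\sigma\eta-1/\sigma\eta=-2\epsilon^{n}$. Thus $\lambda(\eta)=u'\pm iv'$, where
$\sinh u'=\epsilon^{-n}$ and $\sinh v'=\epsilon^{n}$. By Lemma~\ref{lem:units}
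there are integers $j_{0}$ and $k_{0}$ with
\[
u'=j_{0}u-k_{0}v\qquad\mbox{and}\qquad\pm v'=j_{0}v+k_{0}u.
\]
Since $0<u'<u<v$, they are non-zero and of the same sign. In particular
$v'>|j_{0}|v$.

Write $j_{0}/k_{0}=j/k$ with $j,k$ coprime and positive, and put
$\Lambda=ju-kv$. Then
\[
|\Lambda|\leq u'<\epsilon^{-n}<3e^{-v'}<3e^{-jv}.
\]
From $|\Lambda|<\epsilon^{-3}<0.014$ and (\ref{eq:uv}) we get $j>9k$. So
Lemma~\ref{lem:det} applies, and also $jv>21$. We conclude that
\begin{equation}\label{eq:small}
j<2\cdot10^{5}\qquad\mbox{and}\qquad|\Lambda|<10^{-7}.
\end{equation}

For each $a$, Table~\ref{tab} lists coprime positive integers $p$ and $q$ such
that
\begin{equation}\label{eq:cert}
p<4\cdot10^{5}\qquad\mbox{and}\qquad10^{-7}<|pu-qv|<10^{-5}.
\end{equation}
The fractions $p/q$ are convergents of $v/u$. To verify a line of the table it
suffices to know
\[
u=\operatorname{arsinh}\bigl(\sqrt{a^{2}+1}-a\bigr)\qquad\mbox{and}\qquad
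v=\operatorname{arsinh}\bigl(\sqrt{a^{2}+1}+a\bigr)
\]
to fourteen significant digits. For $a=2$, for example,
$u\approx0.23392860240104$ and $v\approx2.1504322234685$.

\begin{table}[ht]
\caption{Here $E$ is $10^{6}(pu-qv)$, rounded to one decimal place.}
\label{tab}
{\small
\[
\begin{array}{rrrr|rrrr|rrrr}
a&p&q&E&a&p&q&E&a&p&q&E\\ \hline
2&62593&6809&0.5&13&157113&1526&6.2&24&377945&1724&-1.0\\
3&196931&12636&-0.4&14&101291&897&-6.2&25&25343&110&-9.7\\
4&43626&1919&6.2&15&218134&1773&-1.6&26&138941&575&0.3\\
5&130139&4277&-6.9&16&29587&222&5.4&27&31114&123&-4.3\\
6&170186&4415&2.0&17&272063&1894&-6.1&28&30401&115&-4.8\\
7&200947&4274&2.9&18&256940&1667&-5.0&29&150049&544&-5.1\\
8&196518&3523&-3.3&19&77919&473&-4.0&30&219833&765&6.4\\
9&268419&4142&-0.3&20&220879&1259&6.3&31&226319&757&6.4\\
10&58281&787&4.8&21&364858&1959&9.7&32&277089&892&9.0\\
11&104637&1253&9.8&22&236777&1201&2.7&&&&\\
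12&43221&464&9.1&23&24561&118&-2.2&&&&
\end{array}
\]}
\end{table}

By (\ref{eq:small}) and (\ref{eq:cert}),
\[
v\,|jq-kp|=|p\Lambda-j(pu-qv)|<0.04+2<v.
\]
Hence $jq=kp$, and so $(j,k)=(p,q)$. But $|\Lambda|<10^{-7}<|pu-qv|$. This
contradiction proves Theorem~\ref{thm:lucas}. \qed

\section{Proof Of Theorem~\ref{thm:main}}

Let $x^{2}+1=dy^{4}$ with $x,y>0$ and $d\geq3$. Then $d$ is not a square, and
$X^{2}+1=dY^{2}$ has a fundamental solution $(a,b)$. From $a^{2}+1=db^{2}$ we
see that $a\geq2$, that $b$ is odd and prime to $a$, and that
$a+b\sqrt d=\epsilon$. The positive solutions of this Pell equation are given
by the odd positive powers of $\epsilon$. So $x+y^{2}\sqrt d=\epsilon^{n}$ for
some odd $n\geq1$, and
\[
y^{2}=bV_{n}.
\]

Let $m$ be any positive integer prime to $2bn$. Expanding $(a+b\sqrt d)^{m}$
shows that $V_{m}\equiv ma^{m-1}\bmod b$, so $V_{m}$ is prime to $b$. It is also
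prime to $V_{n}$, by Lemma~\ref{lem:jacobi}. The same lemma and quadratic
reciprocity give
\[
1=\jac{bV_{n}}{V_{m}}=\jac{b}{V_{m}}=\jac{V_{m}}{b}=\jac{m}{b}.
\]
Every reduced residue class modulo $b$ contains such an $m$. Hence $b$ is a
square, and therefore so is $V_{n}$. Theorem~\ref{thm:lucas} now forces $n=1$,
that is, $(x,y^{2})=(a,b)$. \qed

\end{document}
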